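\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^d}
\newcommand{\Sn}{\mathbb S^{d-1}}
\renewcommand{\O}{\Omega}
\newcommand{\Od}{\Omega_\delta}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Lip}{Lip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Localizing Peridynamic Free-Material Optimization\\ by Weak Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Evgrafov's localization theorem for free-material optimization in bond-based nonlocal diffusion. The theorem states that, if the horizon \(\delta\) vanishes and the material fraction \(\theta_\delta\) tends to \(\theta\in[0,+\infty)\), then the reduced state energies \(\Gamma\)-converge, and the optimal values and states converge to those of a local problem.

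We write all the energies, nonlocal and local, as suprema of weighted \(L^p\)-integrals over one fixed space. There the nonlocal strain is an average of shifted local strains, which gives the upper bound. Bounded nonlocal strains converge weakly to the local strain, which gives the lower bound. Neither step distinguishes between the sparse, intermediate, and saturated regimes, and no nonlocal compactness or \(\Gamma\)-convergence theorem is invoked. The method also covers \(p=1\). For \(\theta>0\) it shows in addition that weak-star limits of optimal occupations solve the local design problem.
\end{abstract}

\section{Introduction}\label{sec:intro}

In free-material optimization the constitutive law is itself the unknown of the design problem; see~\cite{BS03}. Evgrafov~\cite{Evg26} posed such a problem for bond-based peridynamic diffusion of \(p\)-Laplacian type. Each pair of points less than \(\delta\) apart is joined by a bond with its own conductivity. The conductivities are capped, their total is limited by a budget, and the compliance is to be minimized.

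Let \(\theta_\delta\) be the proportion of bonds that the budget can fill to the cap. The main result of~\cite{Evg26} identifies the limit as \(\delta\downarrow0\) and \(\theta_\delta\to\theta\):
\[
\begin{array}{ccl}
\theta=0&\Longrightarrow&\text{an energy given by the Lipschitz constant of the state},\\[1mm]
0<\theta<1&\Longrightarrow&\text{an energy given by the upper tail of }|\nabla u(x)\cdot s|^p,\\[1mm]
\theta\geq1&\Longrightarrow&\text{a multiple of the \(p\)-Dirichlet energy}.
\end{array}
\]
Here \(x\) is a position and \(s\) a bond direction. We reprove this result under the same hypotheses. Proposition~\ref{prop:gamma} and Theorem~\ref{thm:main} below are Proposition~3.3 and Theorem~3.5 of~\cite{Evg26}.

The proof in~\cite{Evg26} is the only one we know. It first eliminates the design by a minimax argument, a step that we keep. It then dualizes the budget constraint, which introduces a threshold \(t\) and the integrands \((r^p-t)_+\). To these it applies Ponce's \(\Gamma\)-liminf and pointwise convergence theorems~\cite{Pon04b}, together with his Poincar\'e inequality and compactness theorem~\cite{Pon04a}. The optimal thresholds must be controlled in both bounds, and in each the cases \(\theta=0\) and \(\theta>0\) need different arguments.

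Our proof leaves the supremum over designs in place. We label the bond \((x,x+\delta z)\) by \((x,z)\), with \(z\) in the unit ball, and divide the design by the budget. The designs then become weights \(b(x,z)\) with
\[
b\geq0,\qquad mb\leq1,\qquad \int b\leq1,
\]
where the number \(m\geq0\) carries all the dependence on \(\delta\) and \(\theta_\delta\). The sparse limit is simply \(m=0\). This class is invariant under the shears \((x,z)\mapsto(x-tz,z)\), so the upper bound follows from Jensen's inequality. For the lower bound it suffices to test with one fixed weight at a time, so no product of two weakly converging sequences occurs.

The tools we use for difference quotients are classical. Integrating along segments and moving a quotient onto a test function are the two halves of the usual characterization of \(W^{1,p}\) \cite[Proposition~9.3]{Bre11}. Compactness through mollification goes back, in this subject, to~\cite{BBM01}, and the rescaled bond variable is standard for convolution-type energies~\cite{AABPT20}. Direct lower bounds through weak limits of difference quotients appear in~\cite[Theorem~7.1]{BDM22} for an integral energy and in~\cite[Lemma~3.1]{RB20} for a supremal one. Our contribution is the representation in Lemma~\ref{lem:rep}, through which these tools alone settle the design problem in all three regimes.

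Section~\ref{sec:setup} recalls the normalized problem. Section~\ref{sec:loc} contains the proof, followed by the identification of the endpoints and the case \(p=1\). Section~\ref{sec:occ} passes to the limit in the optimal occupations, a question raised in~\cite[Section~5.4]{Evg26}. Section~\ref{sec:disc} comments on the scope of the method.

\section{Problem setup}\label{sec:setup}

\subsection{Notation and conventions}

Let \(\O\subset\Rn\), \(d\geq2\), be a bounded Lipschitz domain, let \(1<p<+\infty\) and \(q=p/(p-1)\), and fix \(f\in L^q(\O)\). We write \(\langle f,u\rangle=\int_\O fu\dd x\). Functions on \(\O\) are always extended by zero to \(\Rn\). The open ball of radius \(r\) about the origin is \(B_r\), and \(B=B_1\). For \(0<\delta\leq1\) we put \(\Od=\O+B_\delta\), and we fix a ball \(Q\) containing the closure of \(\O_1\). Since \(|\partial\O|=0\), we have \(|\Od|\to|\O|\) as \(\delta\downarrow0\). The uniform probability measures on \(\Sn\) and \(\O\times\Sn\) are \(\nu\) and \(\lambda_0\).

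Because \(\O\) is Lipschitz, \(W^{1,p}_0(\O)\) consists of the functions in \(W^{1,p}(\Rn)\) that vanish outside \(\O\) \cite[Theorem~5.29]{AF03}. Those with bounded gradient form the space \(\Lip_0(\O)\) of Lipschitz functions vanishing outside \(\O\), and \(\Lip(u)=\|\nabla u\|_\infty\).

Besides this and basic functional analysis, we use the classical Poincar\'e inequality and Rellich's theorem on \(Q\), and the minimax theorem in the following form \cite[Corollary~3.3]{Sio58}. \emph{Let \(A\) and \(X\) be convex subsets of topological vector spaces, with \(A\) compact. If \(L:A\times X\to\R\) is concave and continuous in its first argument, and convex and continuous in its second, then \(\sup_A\inf_XL=\inf_X\sup_AL\).}

\subsection{The normalized free-material problem}

We follow~\cite[Section~2]{Evg26}. Let
\[
E_\delta=\{(x,x')\in\Od^2:|x-x'|<\delta\},\qquad
D_\delta u(x,x')=\frac{u(x)-u(x')}{|x-x'|},
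\]
and let \(\lambda_\delta\) be the uniform probability measure on \(E_\delta\). For a material fraction \(\vartheta>0\), the states, fluxes, and occupation densities range over
\begin{align*}
X^p_\delta&=\{u\in L^p(\O):D_\delta u\in L^p(\lambda_\delta)\},\\
Y^q_\delta(f)&=\Bigl\{\sigma\in L^q(\lambda_\delta):
 -\int\sigma D_\delta u\dd\lambda_\delta=\langle f,u\rangle\ \text{ for all }u\in X_\delta^p\Bigr\},\\
\cA_{\delta,\vartheta}&=\Bigl\{a\in L^\infty(\lambda_\delta):0\leq a\leq1,\ \int a\dd\lambda_\delta\leq\vartheta\Bigr\}.
\end{align*}
We give \(X_\delta^p\) the graph norm, and we denote by \(\cA^{\rm s}_{\delta,\vartheta}\) the set of \(a\in\cA_{\delta,\vartheta}\) with \(a(x,x')=a(x',x)\). With \(\kappa=|\Od|^2a/\vartheta\), the potential and complementary energies are
\[
\cP_{\delta,\vartheta}(a,u)=\frac1p\int\kappa|D_\delta u|^p\dd\lambda_\delta-\langle f,u\rangle,
\qquad
\cC_{\delta,\vartheta}(a,\sigma)=\frac1q\int\kappa^{1-q}|\sigma|^q\dd\lambda_\delta .
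\]
Where \(\kappa=0\), the last integrand is \(0\) if \(\sigma=0\) and \(+\infty\) otherwise. The optimal value of the design problem is
\[
i_\delta(\vartheta)=\inf\bigl\{\cC_{\delta,\vartheta}(a,\sigma):a\in\cA^{\rm s}_{\delta,\vartheta},\ \sigma\in Y^q_\delta(f)\bigr\}.
\]

\section{Reduced state energies and their localization}\label{sec:loc}

\subsection{Elimination of the occupation density}

For \(u\in L^p(\O)\), define the reduced energy
\[
\cE_{\delta,\vartheta}(u)=\frac{|\Od|^2}{p\vartheta}\sup_{a\in\cA_{\delta,\vartheta}}\int a|D_\delta u|^p\dd\lambda_\delta .
\]
Testing with a constant \(a\) shows that it is finite exactly on \(X^p_\delta\). The next proposition combines the fixed-conductivity duality of~\cite{SE24} with the reduction of~\cite[Proposition~3.2]{Evg26}. We include the proof for completeness.

\begin{proposition}[Reduced problem]\label{prop:red}
For every \(\delta\) and every \(\vartheta>0\),
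\[
-i_\delta(\vartheta)=\max_{a\in\cA^{\rm s}_{\delta,\vartheta}}\inf_{u\in X^p_\delta}\cP_{\delta,\vartheta}(a,u)
=\inf_{u\in L^p(\O)}\{\cE_{\delta,\vartheta}(u)-\langle f,u\rangle\}.
\]
\end{proposition}

\begin{proof}
Fix \(a\), and let \(M\) be the supremum of \(\langle f,u\rangle\) over \(u\in X_\delta^p\) with \(\int\kappa|D_\delta u|^p\dd\lambda_\delta\leq1\). Optimizing over multiples of \(u\) gives \(-\inf_u\cP_{\delta,\vartheta}(a,u)=M^q/q\). By Young's inequality, \(\cC_{\delta,\vartheta}(a,\sigma)\geq M^q/q\) for all \(\sigma\in Y^q_\delta(f)\). If \(M<+\infty\), the Hahn--Banach theorem represents the functional \(D_\delta u\mapsto-\langle f,u\rangle\) by some \(\tau\in L^q(\kappa\lambda_\delta)\) of norm \(M\). Then \(\sigma=\kappa\tau\) lies in \(Y^q_\delta(f)\) and gives equality. Hence \(\inf_\sigma\cC_{\delta,\vartheta}(a,\sigma)=-\inf_u\cP_{\delta,\vartheta}(a,u)\).

The set \(\cA^{\rm s}_{\delta,\vartheta}\) is convex and weak-star compact. The function \(\cP_{\delta,\vartheta}\) is affine and weak-star continuous in \(a\), and convex and continuous in \(u\). So the maximum is attained, and the minimax theorem exchanges it with the infimum. Finally, the symmetry constraint can be dropped, because symmetrizing \(a\) changes neither \(\int a\dd\lambda_\delta\) nor \(\int a|D_\delta u|^p\dd\lambda_\delta\).
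\end{proof}

\subsection{The limiting energies and a common representation}

For \(\theta>0\), let \(\cA_\theta\) be the set of measurable \(a:\O\times\Sn\to[0,1]\) with \(\int a\dd\lambda_0\leq\theta\). Put
\begin{align*}
\cE_\theta(u)&=\frac{|\O|^2}{p\theta}\sup_{a\in\cA_\theta}\int a(x,s)|\nabla u(x)\cdot s|^p\dd\lambda_0,&&u\in W^{1,p}_0(\O),\\
\cE_0(u)&=\frac{|\O|^2}{p}\Lip(u)^p,&&u\in\Lip_0(\O),
\end{align*}
and extend both by \(+\infty\) to \(L^p(\O)\). For \(\theta\geq0\), the limiting value is
\[
i_0(\theta)=-\inf_{u\in L^p(\O)}\{\cE_\theta(u)-\langle f,u\rangle\}.
\]

We now move all the energies to the space \(Z=\Rn\times B\), with the measure \(\mathrm d\mu=|B|^{-1}\dd x\dd z\). The nonlocal and local strains become
\[
G_\delta u(x,z)=\frac{u(x+\delta z)-u(x)}{\delta|z|},\qquad
G_0u(x,z)=\nabla u(x)\cdot\frac z{|z|},
\]
and their norms are taken with respect to \(\mu\). For \(m\geq0\), let
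\[
\cB_m=\Bigl\{b\in L^\infty(Z):b\geq0,\ mb\leq1,\ \int b\dd\mu\leq1\Bigr\},\qquad
N_m(g)=\sup_{b\in\cB_m}\int b|g|^p\dd\mu .
\]
Finally, let \(Z_\delta=\{(x,z)\in Z:(x,x+\delta z)\in E_\delta\}\) and \(V_\delta=\mu(Z_\delta)\). Since \(\O\times B\subset Z_\delta\subset\Od\times B\),
\[
|\O|\leq V_\delta\leq|\Od|,\qquad\text{and so}\qquad V_\delta\to|\O|.
\]

\begin{lemma}[Common representation]\label{lem:rep}
Let \(\vartheta>0\) and \(\theta\geq0\). Then
\begin{align*}
\cE_{\delta,\vartheta}(u)&=\frac{|\Od|^2}{p}N_{\vartheta V_\delta}(G_\delta u),&&u\in L^p(\O),\\
\cE_\theta(u)&=\frac{|\O|^2}{p}N_{\theta|\O|}(G_0u),&&u\in W^{1,p}_0(\O).
\end{align*}
\end{lemma}

\begin{proof}
The map \((x,z)\mapsto(x,x+\delta z)\) carries the measure \(\mu/V_\delta\) on \(Z_\delta\) to \(\lambda_\delta\). Hence \(b(x,z)=a(x,x+\delta z)/(\vartheta V_\delta)\) identifies \(\cA_{\delta,\vartheta}\) with the elements of \(\cB_{\vartheta V_\delta}\) that vanish outside \(Z_\delta\), and
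\[
\int b|G_\delta u|^p\dd\mu=\frac1\vartheta\int a|D_\delta u|^p\dd\lambda_\delta .
\]
A bond with an endpoint in \(\O\) belongs to \(E_\delta\), so \(G_\delta u=0\) outside \(Z_\delta\). This proves the first formula.

For \(\theta>0\), we pass from \(\cA_\theta\) to \(\cB_{\theta|\O|}\), and back, by
\[
b(x,z)=\frac{a(x,z/|z|)}{\theta|\O|}\mathbf 1_\O(x),\qquad\text{respectively}\qquad
a(x,s)=\theta|\O|\,d\int_0^1b(x,rs)\,r^{d-1}\dd r.
\]
In either direction, polar coordinates give \(\int b|G_0u|^p\dd\mu=\theta^{-1}\int a|\nabla u\cdot s|^p\dd\lambda_0\). For \(\theta=0\) the constraint \(mb\leq1\) is void, so \(N_0(G_0u)=\|G_0u\|_\infty^p=\|\nabla u\|^p_\infty\).
\end{proof}

The choice \(b=\mathbf 1_{Z_\delta}/(V_\delta\max\{1,\vartheta\})\) gives
\begin{equation}\label{eq:coer}
\|G_\delta u\|_p^p\leq\frac{p\max\{1,\vartheta\}}{|\O|}\,\cE_{\delta,\vartheta}(u).
\end{equation}

\subsection{Localization}

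\begin{lemma}[Weak convergence of strains]\label{lem:cpt}
There is a constant \(C\), independent of \(\delta\in(0,1]\), such that \(\|u\|_p\leq C\|G_\delta u\|_p\) for all \(u\in L^p(\O)\). If \(\delta_k\downarrow0\), \(u_k\in L^p(\O)\), and \(\sup_k\|G_{\delta_k}u_k\|_p<+\infty\), then there is \(u\in W^{1,p}_0(\O)\) such that, along a subsequence,
\[
u_k\to u\ \text{ in }L^p(\O),\qquad G_{\delta_k}u_k\rightharpoonup G_0u\ \text{ in }L^p(Z).
\]
\end{lemma}

\begin{proof}
Fix \(\eta\in C_c^\infty(B)\) with \(\int\eta=1\). Given \(u\) and \(\delta\), let \(v(x)=\int_B\eta(z)u(x+\delta z)\dd z\), so that \(v\in C_c^\infty(Q)\). Since \(\int\eta=1\) and \(\int\nabla\eta=0\),
\[
v(x)-u(x)=\delta\int_B|z|\,\eta(z)\,G_\delta u(x,z)\dd z,\qquad
\nabla v(x)=-\int_B|z|\,\nabla\eta(z)\,G_\delta u(x,z)\dd z .
\]
By H\"older's inequality,
\[
\|v-u\|_p\leq C\delta\|G_\delta u\|_p,\qquad\|\nabla v\|_p\leq C\|G_\delta u\|_p .
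\]
Poincar\'e's inequality for \(v\) now gives the first assertion.

For the second, the corresponding functions \(v_k\) are bounded in \(W^{1,p}_0(Q)\), and \(\|v_k-u_k\|_p\to0\). By Rellich's theorem, a subsequence of \((u_k)\) converges in \(L^p(\Rn)\) to some \(u\in W^{1,p}(\Rn)\). This limit vanishes outside \(\O\), so \(u\in W^{1,p}_0(\O)\). For \(\varphi\in C_c^\infty(Z)\), a translation in \(x\) gives
\begin{align*}
\int\varphi\,G_{\delta_k}u_k\dd\mu
&=\int u_k(x)\,\frac{\varphi(x-\delta_kz,z)-\varphi(x,z)}{\delta_k|z|}\dd\mu\\
&\longrightarrow-\int u(x)\,\nabla_x\varphi(x,z)\cdot\frac z{|z|}\dd\mu=\int\varphi\,G_0u\dd\mu ,
\end{align*}
because the difference quotients of \(\varphi\) converge uniformly. As \((G_{\delta_k}u_k)\) is bounded in \(L^p(Z)\), it converges weakly to \(G_0u\).
\end{proof}

\begin{proposition}[Localization of the reduced energies]\label{prop:gamma}
Let \(\theta_\delta>0\) and \(\theta_\delta\to\theta\in[0,+\infty)\) as \(\delta\downarrow0\). Then
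\[
\cE_{\delta,\theta_\delta}\xrightarrow{\Gamma}\cE_\theta\qquad\text{in }L^p(\O),
\]
and constant sequences are recovery sequences. The family is equicoercive: if \(\delta_k\downarrow0\) and \(\sup_k\cE_{\delta_k,\theta_{\delta_k}}(u_k)<+\infty\), then \((u_k)\) is relatively compact in \(L^p(\O)\).
\end{proposition}

\begin{proof}
Put \(m_\delta=\theta_\delta V_\delta\) and \(m=\theta|\O|\), so that \(m_\delta\to m\).

\smallskip\noindent\textit{Equicoercivity.}
This follows from~\eqref{eq:coer} and Lemma~\ref{lem:cpt}.

\smallskip\noindent\textit{The liminf inequality.}
Let \(\delta_k\downarrow0\) and \(u_k\to u\) in \(L^p(\O)\). We may assume that the energies converge to a finite limit. By~\eqref{eq:coer} and Lemma~\ref{lem:cpt}, \(u\in W^{1,p}_0(\O)\) and \(G_{\delta_k}u_k\rightharpoonup G_0u\) along a subsequence.

Fix \(b\in\cB_m\) and let \(c_k=\max\{1,m_{\delta_k}\|b\|_\infty\}\). Then \(b/c_k\in\cB_{m_{\delta_k}}\), and \(c_k\to1\) because \(m\|b\|_\infty\leq1\). The functional \(g\mapsto\int b|g|^p\dd\mu\) is convex and continuous on \(L^p(Z)\), hence weakly lower semicontinuous. Therefore
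\[
\liminf_{k\to\infty}N_{m_{\delta_k}}(G_{\delta_k}u_k)
\geq\liminf_{k\to\infty}\frac1{c_k}\int b|G_{\delta_k}u_k|^p\dd\mu
\geq\int b|G_0u|^p\dd\mu .
\]
Take the supremum over \(b\) and apply Lemma~\ref{lem:rep}.

\smallskip\noindent\textit{The limsup inequality.}
We may assume that \(u\in W^{1,p}_0(\O)\). For each \(z\neq0\) and almost every \(x\),
\begin{equation}\label{eq:avg}
G_\delta u(x,z)=\int_0^1G_0u(x+t\delta z,z)\dd t .
\end{equation}
For smooth \(u\) this is the fundamental theorem of calculus, and the general case follows by density.

Let \(b\in\cB_{m_\delta}\) and \(c_\delta=\max\{1,\theta/\theta_\delta\}\). Since \(m/c_\delta\leq m_\delta\), we have \(b/c_\delta\in\cB_m\). Shears preserve \(\mu\), so \(b(x-t\delta z,z)/c_\delta\) also belongs to \(\cB_m\). Jensen's inequality in~\eqref{eq:avg} thus gives
\[
\int b|G_\delta u|^p\dd\mu
\leq\int_0^1\!\int b(x-t\delta z,z)\,|G_0u(x,z)|^p\dd\mu\dd t
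\leq c_\delta N_m(G_0u).
\]
Taking the supremum over \(b\) and using Lemma~\ref{lem:rep}, we obtain
\begin{equation}\label{eq:upper}
\cE_{\delta,\theta_\delta}(u)\leq\frac{|\Od|^2}{|\O|^2}\max\Bigl\{1,\frac\theta{\theta_\delta}\Bigr\}\,\cE_\theta(u).
\end{equation}
The factor on the right tends to \(1\); note that the maximum equals \(1\) when \(\theta=0\).
\end{proof}

\begin{theorem}[Localization of optimal values and states]\label{thm:main}
Let \(\theta_\delta>0\) and \(\theta_\delta\to\theta\in[0,+\infty)\). Then
\[
i_\delta(\theta_\delta)\to i_0(\theta).
\]
The functionals \(J_\delta=\cE_{\delta,\theta_\delta}-\langle f,\cdot\rangle\) have minimizers. Every family \((u_\delta)\) of minimizers is relatively compact in \(L^p(\O)\) as \(\delta\downarrow0\), and each cluster point minimizes \(J_0=\cE_\theta-\langle f,\cdot\rangle\). If \(J_0\) has only one minimizer, the whole family converges to it.
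\end{theorem}

\begin{proof}
By~\eqref{eq:coer} and Lemma~\ref{lem:cpt}, \(\|u\|_p^p\leq C\cE_{\delta,\theta_\delta}(u)\), with \(C\) uniform for small \(\delta\). So \(J_\delta\) is coercive on \(L^p(\O)\). It is also convex and, by Fatou's lemma, lower semicontinuous. Hence it has a minimizer \(u_\delta\), and \(J_\delta(u_\delta)=-i_\delta(\theta_\delta)\) by Proposition~\ref{prop:red}.

From \(J_\delta(u_\delta)\leq J_\delta(0)=0\) we get
\[
\cE_{\delta,\theta_\delta}(u_\delta)\leq\|f\|_q\|u_\delta\|_p\leq C\|f\|_q\,\cE_{\delta,\theta_\delta}(u_\delta)^{1/p},
\]
so these energies are bounded. By Proposition~\ref{prop:gamma}, every sequence \(\delta\downarrow0\) has a subsequence along which \(u_\delta\) converges to some \(u\). Along any such subsequence, for all \(v\in L^p(\O)\),
\[
J_0(u)\leq\liminf J_\delta(u_\delta)\leq\limsup J_\delta(u_\delta)\leq\limsup J_\delta(v)\leq J_0(v).
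\]
Thus \(u\) minimizes \(J_0\), and the choice \(v=u\) shows that \(J_\delta(u_\delta)\to-i_0(\theta)\). Since the original sequence was arbitrary, all the assertions follow.
\end{proof}

This completes the proof of the localization theorem.

\subsection{The sparse endpoint and the saturated range}

Let \(\Lambda=\sup\{\langle f,v\rangle:v\in\Lip_0(\O),\ \Lip(v)\leq1\}\). Writing \(u=rv\) with \(r=\Lip(u)\) and optimizing over \(r\) gives
\[
i_0(0)=\frac{\Lambda^q}{q|\O|^{2(q-1)}}.
\]
For \(\theta\geq1\), the occupation \(a\equiv1\) is admissible. With \(K_{d,p}=\int_{\Sn}|s_1|^p\dd\nu\), it follows that
\[
\cE_\theta(u)=\frac{K_{d,p}|\O|}{p\theta}\int_\O|\nabla u|^p\dd x,\qquad u\in W^{1,p}_0(\O).
\]
This energy is strictly convex, so in this range the whole family of optimal states converges.

\subsection{The endpoint \(p=1\)}

The same argument yields~\cite[Proposition~3.6]{Evg26}. Define \(\cE^{(1)}_{\delta,\vartheta}\) and \(\cE^{(1)}_0\) on \(L^1(\O)\) by setting \(p=1\) above. For \(\theta>0\), if the zero extension of \(u\) lies in \(BV(\Rn)\), with \(Du=\nabla u\dd x+D^su\), let
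\[
\cE^{(1)}_\theta(u)=\frac{|\O|^2}{\theta}\sup_{a\in\cA_\theta}\int a|\nabla u\cdot s|\dd\lambda_0+\frac{K_{d,1}|\O|}{\theta}|D^su|(\Rn).
\]
Otherwise let \(\cE_\theta^{(1)}(u)=+\infty\).

\begin{proposition}[Localization at \(p=1\)]
If \(\theta_\delta\to\theta\in[0,+\infty)\), then the family \(\cE^{(1)}_{\delta,\theta_\delta}\) is equicoercive and \(\Gamma\)-converges to \(\cE^{(1)}_\theta\) in \(L^1(\O)\).
\end{proposition}

\begin{proof}
For \(u\in BV(\Rn)\) vanishing outside \(\O\), read \(G_0u\) as the measure \(|B|^{-1}(z/|z|)\cdot Du(\mathrm dx)\dd z\) on \(Z\). Its variation \(\pi\) has \(\mu\)-density \(|\nabla u\cdot z|/|z|\) and a singular part of mass \(K_{d,1}|D^su|(\Rn)\). Read \(\cB_m\), where \(m=\theta|\O|\), as a class of bounded Borel functions obeying the pointwise constraints everywhere. A weight can be raised at no cost on a \(\mu\)-null set carrying the singular part of \(\pi\), up to \(1/m\) if \(m>0\) and arbitrarily if \(m=0\). The proof of Lemma~\ref{lem:rep} therefore gives
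\[
\cE^{(1)}_\theta(u)=|\O|^2\sup_{b\in\cB_m}\int b\dd\pi .
\]
Weights in \(C_c(Z)\) suffice in this supremum. Indeed, approximate \(b\) in \(L^1(\mu+\pi)\) by \(b_n\in C_c(Z)\) with \(0\leq b_n\leq\sup b\), and divide \(b_n\) by \(\max\{1,\int b_n\dd\mu\}\).

Estimate~\eqref{eq:coer} is unchanged. The proof of Lemma~\ref{lem:cpt} now gives \(u_k\to u\) in \(L^1\) with \(u\in BV(\Rn)\), and \((G_{\delta_k}u_k)\mu\to G_0u\) weakly-star as measures on \(Z\). Hence \(\int b\dd\pi\leq\liminf_k\int b|G_{\delta_k}u_k|\dd\mu\) for nonnegative \(b\in C_c(Z)\), and the liminf inequality follows as before.

Finally, integration by parts shows that~\eqref{eq:avg} holds in the sense of measures:
\[
\int\varphi\,G_\delta u\dd\mu=\int_0^1\!\int\varphi(x-t\delta z,z)\dd(G_0u)\dd t,\qquad\varphi\in C_c^\infty(Z).
\]
Thus \(\int b|G_\delta u|\dd\mu\leq\int_0^1\!\int b(x-t\delta z,z)\dd\pi\dd t\) for Borel \(b\geq0\), and~\eqref{eq:upper} follows as before.
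\end{proof}

\section{Recovery of optimal occupations}\label{sec:occ}

We return to \(1<p<+\infty\) and assume that \(\theta_\delta\to\theta>0\). The local design problem is to maximize \(\inf_v\cP_\theta(a,v)\) over \(a\in\cA_\theta\), where
\[
\cP_\theta(a,v)=\frac{|\O|^2}{p\theta}\int a|\nabla v\cdot s|^p\dd\lambda_0-\langle f,v\rangle,\qquad v\in W^{1,p}_0(\O).
\]
Let \(a_\delta\) attain the maximum in Proposition~\ref{prop:red} for \(\vartheta=\theta_\delta\), and let \(u_\delta\) minimize \(J_\delta\). Put \(\widehat a_\delta(x,z)=a_\delta(x,x+\delta z)\) on \(Z_\delta\), and \(\widehat a_\delta=0\) elsewhere. Every sequence \(\delta\downarrow0\) has a subsequence along which \(\widehat a_\delta\) converges weakly-star in \(L^\infty(Z)\) and \(u_\delta\) converges in \(L^p(\O)\). To identify the limit we test with a fixed state. This device is familiar in compliance minimization; see~\cite{MSS24} for a nonlocal instance.

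\begin{theorem}[Recovery of optimal occupations]
Let \((\widehat a,u)\) be such a limit, and let
\[
a(x,s)=d\int_0^1\widehat a(x,rs)\,r^{d-1}\dd r,\qquad(x,s)\in\O\times\Sn .
\]
Then \(a\in\cA_\theta\), and
\[
\cP_\theta(a',u)\leq-i_0(\theta)\leq\cP_\theta(a,v)\qquad\text{for all }a'\in\cA_\theta,\ v\in W^{1,p}_0(\O).
\]
In particular, \(a\) solves the local design problem, and \(u\) minimizes \(\cP_\theta(a,\cdot)\).
\end{theorem}

\begin{proof}
The bounds \(0\leq\widehat a_\delta\leq1\) and \(\int_{\O\times B}\widehat a_\delta\dd\mu\leq\theta_\delta V_\delta\) pass to the limit, so \(a\in\cA_\theta\). By Theorem~\ref{thm:main}, \(\cP_\theta(a',u)\leq J_0(u)=-i_0(\theta)\).

If \(v\in C_c^\infty(\O)\), then \(G_\delta v\to G_0v\) uniformly, and these functions vanish outside \(Q\times B\). Hence
\[
-i_\delta(\theta_\delta)\leq\cP_{\delta,\theta_\delta}(a_\delta,v)
=\frac{|\Od|^2}{p\theta_\delta V_\delta}\int\widehat a_\delta|G_\delta v|^p\dd\mu-\langle f,v\rangle
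\longrightarrow\cP_\theta(a,v).
\]
The left-hand side tends to \(-i_0(\theta)\). Density extends the resulting inequality to all \(v\in W^{1,p}_0(\O)\).
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Scope of the argument}

The compactness proof is short because the model of~\cite{Evg26} has a uniform kernel, which dominates a mollifier at the scale \(\delta\). The theorems of~\cite{Pon04a,Pon04b} treat far more general kernels, and we do not reprove them. The design problem does not need that generality.

The paper~\cite{Evg26} also recovers measure-valued fluxes when \(\theta=0\). That supplementary result, its Theorem~4.2, uses the localization theorem only through the limit \(i_\delta(\theta_\delta)\to i_0(0)\). It can therefore be based on Theorem~\ref{thm:main} without change, and we do not repeat its proof.

\subsection{Further questions}

Inequality~\eqref{eq:upper} holds at every horizon. Taking \(\theta_\delta=\theta\) and using the \(p\)-homogeneity of the energies, we find
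\[
i_\delta(\theta)\geq\Bigl(\frac{|\O|}{|\Od|}\Bigr)^{2(q-1)}i_0(\theta),\qquad\theta>0 .
\]
The opposite bound was obtained by compactness and comes without a rate. We do not know the sharp order of \(i_\delta(\theta)-i_0(\theta)\).

\end{document}
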